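\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ui}{u^{\rm inc}}
\newcommand{\us}{u^{\rm sc}}
\newcommand{\rmd}{\mathrm{d}}

\begin{document}

\title{On elastic scattering by corners and edges: a short proof}
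\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Kow, Salo and Shahgholian on the scattering of elastic waves by anisotropic inhomogeneous media with a corner or an edge. One argument covers all dimensions and both the vanishing and the nonvanishing Bernoulli condition, under weaker hypotheses. We perform a single blowup in $L^2$, and differentiate along the faces of the tangent wedge to see that the limit is a quadratic polynomial in the wedge, and then that it is zero. The only tools are Caccioppoli's inequality, Rellich's compactness theorem and analyticity for elliptic systems with constant coefficients.
\end{abstract}

\subjclass[2020]{35J47, 35P25, 35R35, 74B05}
\keywords{corners always scatter, anisotropic elasticity, blowup solutions}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and setting}

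This paper concerns the scattering of a time-harmonic elastic wave by a bounded penetrable medium whose boundary has a corner or an edge. That a corner can prevent a medium from being invisible was discovered for the Helmholtz equation in \cite{BPS14}. Later developments are surveyed in \cite{CV26}; see also \cite{RX26}. For constant Lam\'e parameters, elastic corners were studied in \cite{BL19,DLS21} by means of complex geometric optics solutions. Variable anisotropic tensors were treated recently by Kow, Salo and Shahgholian \cite{KSS26}, who adapted a blowup method developed for scalar equations in \cite{SS25,KSS25}.

Our aim is to give a simpler proof of all four theorems of \cite{KSS26}. The proof given there, which is the only earlier one known to us, uses the following ingredients:
\begin{itemize}
\item H\"older and Lipschitz regularity of the scattered field, obtained from fundamental matrices, followed by optimal decay, non-degeneracy and weak flatness;
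\item explicit solutions of the Lam\'e system in a sector, with determinant computations for each order of vanishing;
\item Federer's dimension reduction, to pass from corners to edges.
\end{itemize}
None of them is needed here. They are replaced by Lemma~\ref{lem:wedge} and Proposition~\ref{prop:blowup}, each of which takes about half a page.

We first fix the notation. Vector and matrix fields are complex-valued, and $B_R$ is the ball of radius $R$ centered at the origin. We write
\[
(\nabla u)_{ij}=\partial_ju_i,\quad (a\otimes b)_{ij}=a_ib_j,\quad (\nabla\cdot X)_i=\sum_j\partial_jX_{ij},\quad X:Y=\sum_{i,j}X_{ij}Y_{ij}.
\]
A \emph{tensor} is a real array $\calA=(A_{ijk\ell})$ with $A_{ijk\ell}=A_{k\ell ij}=A_{jik\ell}$. We put
\[
(\calA:X)_{ij}=\sum_{k,\ell}A_{ijk\ell}X_{k\ell},\qquad \mL^{\calA}u=\nabla\cdot(\calA:\nabla u),
\]
and we call $\calA$ \emph{elliptic} if it satisfies the Legendre--Hadamard condition: for some $c>0$,
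\begin{equation}\label{eq:LH}
(\overline a\otimes\xi):\calA:(a\otimes\xi)\ge c\abs{a}^2\abs{\xi}^2\quad\text{for all $a\in\mC^d$, $\xi\in\mR^d$.}
\end{equation}
Positivity on real symmetric matrices, which is assumed in \cite{KSS26}, implies \eqref{eq:LH}. Indeed, it suffices to consider real $a$, and then the symmetric part of $a\otimes\xi$ has squared norm at least $\frac12\abs{a}^2\abs{\xi}^2$.

The medium is described as follows. Let $d\ge2$, and let $D\subset\mR^d$ be a bounded open set whose boundary has measure zero, for instance a Lipschitz domain. The density $\rho\in L^\infty(\mR^d)$ equals $1$ outside $D$. The elasticity tensor is
\[
\calC=\tilde\calC\ \text{ in $\overline D$},\qquad \calC=\calC_0\ \text{ in $\mR^d\setminus\overline D$},
\]
where $\tilde\calC$ is continuous on $\mR^d$ and elliptic at each point of $\overline D$, and $\calC_0$ is constant and elliptic. The main example is the isotropic background, for which $\mL^{\calC_0}u=\mu\Delta u+(\lambda+\mu)\nabla(\nabla\cdot u)$ with $\mu>0$ and $\lambda+2\mu>0$.

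Fix $\kappa>0$ and put $h=\kappa^2(\rho-1)\chi_D$. An \emph{incident wave} is a solution of $(\mL^{\calC_0}+\kappa^2)\ui=0$ in $\mR^d$. It is smooth by elliptic regularity. The scattered field $\us\in H^1_{\rm loc}(\mR^d)$ is an outgoing weak solution of
\begin{equation}\label{eq:total}
(\mL^{\calC}+\kappa^2\rho)(\ui+\us)=0\quad\text{in $\mR^d$.}
\end{equation}
Our arguments are local, and the radiation condition will play no role.

\begin{definition}
The medium $(D,\calC,\rho)$ \emph{scatters} $\ui$ if no solution $\us\in H^1_{\rm loc}(\mR^d)$ of \eqref{eq:total} vanishes identically in $\mR^d\setminus\overline D$.
\end{definition}

The boundary singularities are those of \cite[Definitions~1.2 and~1.3]{KSS25}, which are also used in \cite{KSS26}.

\begin{definition}\label{def:corner}
Let $x_0\in\partial D$.
\begin{enumerate}
\item For $d=2$, we call $x_0$ a \emph{corner point} if, after a rigid motion taking $x_0$ to $0$, the set $D$ coincides with $\{x_2>\eta(x_1)\}$ near $0$, where $\eta$ is continuous, is $C^1$ up to $0$ from either side, and $\eta'(0-)\ne\eta'(0+)$. On a piecewise $C^1$ boundary, these are the points near which $\partial D$ is not $C^1$.
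\item For $d\ge3$, we call $x_0$ an \emph{edge point} if a local $C^1$ diffeomorphism $\Phi$ with $\Phi(x_0)=0$ maps $\overline D$, near $x_0$, onto $S\times\mR^{d-2}$, near $0$. Here $S$ is a closed planar sector with vertex $0$ and angle in $(0,2\pi)\setminus\{\pi\}$.
\end{enumerate}
\end{definition}

By a \emph{wedge} we mean the intersection or the union $W$ of two half spaces $\{\nu_1\cdot x>0\}$ and $\{\nu_2\cdot x>0\}$, where $\nu_1,\nu_2$ are linearly independent unit vectors. Its \emph{faces} are the closed half hyperplanes $\Gamma_i=\partial W\cap\{\nu_i\cdot x=0\}$, $i=1,2$. At a corner or edge point there is a \emph{tangent wedge} $W$, in the sense that
\begin{equation}\label{eq:tangent}
\chi_D(x_0+r\,\cdot)\to\chi_W\quad\text{in $L^2_{\rm loc}(\mR^d)$ as $r\to0$.}
\end{equation}
In case (1), $W$ is the region above the graph of $\lim_{r\to0}\eta(rx_1)/r$. In case (2), it is the interior of $\Phi'(x_0)^{-1}(S\times\mR^{d-2})$, because $\Phi(x_0+rx)/r\to\Phi'(x_0)x$. In both cases $\chi_{\overline D}(x_0+rx)\to\chi_W(x)$ for every $x\notin\partial W$, and \eqref{eq:tangent} follows by dominated convergence.

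\subsection{Vanishing Bernoulli condition}

The first result deals with a jump in the density at a point where the elasticity tensor has no contrast.

\begin{theorem}\label{thm:1}
Let $x_0\in\partial D$ be a corner point or an edge point. Suppose that
\begin{equation}\label{eq:hyp1}
h(x)\to h_0\ne0\quad\text{and}\quad\abs{\tilde\calC(x)-\calC_0}=o(\abs{x-x_0}^2)\quad\text{as $x\to x_0$ in $D$.}
\end{equation}
Then $(D,\calC,\rho)$ scatters every incident wave with $\ui(x_0)\ne0$ or $\nabla\ui(x_0)\ne0$.
\end{theorem}

\begin{remark*}
This contains \cite[Theorems~1.2 and~1.4]{KSS26}. There $\calC_0$ is isotropic, $h$ is H\"older continuous, $\tilde\calC$ is smooth, and $\tilde\calC-\calC_0=O(\abs{x-x_0}^{2+\alpha})$ with a corresponding bound on the gradient. Incident waves vanishing to higher order are discussed in Remark~\ref{rem:higher}.
\end{remark*}

\subsection{Nonvanishing Bernoulli condition}

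The second result deals with a jump in the elasticity tensor. Near a corner or edge point, $\partial D$ consists of two $C^1$ pieces, along which the inward unit normal $\nu$ tends to $\nu_1$ and $\nu_2$, respectively. The traction
\[
\mT^{\tilde\calC-\calC_0}\ui=\bigl((\tilde\calC-\calC_0):\nabla\ui\bigr)\nu
\]
therefore has the two one-sided limits $G_0\nu_1$ and $G_0\nu_2$ at $x_0$, where
\begin{equation}\label{eq:G0}
G_0=(\tilde\calC(x_0)-\calC_0):\nabla\ui(x_0).
\end{equation}

\begin{theorem}\label{thm:2}
Let $x_0\in\partial D$ be a corner point or an edge point. Then $(D,\calC,\rho)$ scatters every incident wave for which $\mT^{\tilde\calC-\calC_0}\ui$ does not tend to zero at $x_0$, that is, for which $G_0\nu_1\ne0$ or $G_0\nu_2\ne0$.
\end{theorem}

\begin{remark*}
This contains \cite[Theorems~1.5 and~1.6]{KSS26}. The assumption $\abs{h(x)}\le C\abs{x-x_0}^\alpha$ made there is not needed, and neither are the bounds on $\tilde\calC-\tilde\calC(x_0)$ and its gradient.
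\end{remark*}

\subsection{Methodology}

The plan of blowing up at $x_0$ and excluding the limit is that of \cite{SS25,KSS25,KSS26}. The compactness argument in Proposition~\ref{prop:blowup} descends from the decay estimate \cite[Lemma~2.2]{SS25}, where it is attributed to Karp and Shahgholian; see also \cite[Lemma~2.1]{KSS25}. We combine it with the standard device of choosing doubling scales. The normalization keeps track of the solution and the source together, so no preliminary estimate on the solution is required.

Reductions of corner scattering to polynomial Cauchy problems in a sector appear in \cite{EH18}, and blowup limits in a wedge are shown to be polynomials in \cite[Lemma~2.18]{KSS26}, following \cite{SS25,KSS25}. Our Lemma~\ref{lem:wedge} instead uses the familiar fact that a derivative tangent to a face does not see the jump of $\chi_W$ across that face. Applied to the two faces in turn, this determines the limit up to one constant vector, whatever the tensor, the angle and the dimension.

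Two textbook facts on elliptic systems are recalled in Appendix~\ref{appendix}. No result of the papers just mentioned is used.

\section{Proof of the main theorem for a vanishing Bernoulli condition}\label{sec:vanishing}

From now on $x_0=0$, and $W$ is the tangent wedge in \eqref{eq:tangent}. Suppose that the medium does not scatter $\ui$. Then $u=\us$ and $\nabla u$ vanish a.e.\ outside $D$, so that $\mL^{\calC}u=\mL^{\tilde\calC}u$. Subtracting the equation for $\ui$ from \eqref{eq:total} gives
\begin{equation}\label{eq:main}
(\mL^{\tilde\calC}+\kappa^2\rho)u=f+\nabla\cdot F\ \text{ in $\mR^d$},\qquad u=0\ \text{ a.e.\ outside $D$},
\end{equation}
where
\begin{equation}\label{eq:fF}
f=-h\ui,\qquad F=-\chi_D\,(\tilde\calC-\calC_0):\nabla\ui.
\end{equation}
The Bernoulli condition on $\partial D$ is contained in the term $\nabla\cdot F$. Keeping it in this form allows us to work with $L^2$ norms throughout.

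\subsection{Solutions supported in a wedge}

We begin with the limit problem.

\begin{lemma}\label{lem:wedge}
Let $\calA$ be a constant elliptic tensor, $P$ an affine vector field and $G$ a constant matrix. Suppose that $v\in H^1(B_1)$ vanishes a.e.\ outside the wedge $W$ and satisfies
\begin{equation}\label{eq:limit}
\mL^{\calA}v=\chi_WP+\nabla\cdot(\chi_WG)\quad\text{in $B_1$.}
\end{equation}
Then $v=0$, $P=0$ and $G\nu_1=G\nu_2=0$.
\end{lemma}

\begin{proof}
Complete $y_1=\nu_1\cdot x$ and $y_2=\nu_2\cdot x$ to a system of linear coordinates $y_1,\dots,y_d$. The derivatives $\partial_{y_j}$ commute with $\mL^{\calA}$.

The slit ball $U=B_1\setminus\Gamma_2$ is open and connected. Near each point of $U$, the function $\chi_W$ depends on $y_1$ only. Since $P$ and $G$ have degree at most one, $\partial_{y_j}\partial_{y_k}$ annihilates the right-hand side of \eqref{eq:limit} in $U$ whenever $j,k\ne1$. For such $j,k$, the distribution $\partial_{y_j}\partial_{y_k}v$ solves the homogeneous system in $U$, so it is analytic there by Lemma~\ref{lem:analytic}. It vanishes in $B_1\setminus\overline W$, and hence in all of $U$. Exchanging the two faces, we conclude that
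\[
\partial_{y_j}\partial_{y_k}v=0\quad\text{in $W\cap B_1$, unless $\{j,k\}=\{1,2\}$.}
\]
Every third derivative of $v$ is a derivative of one of these, and thus vanishes in the connected set $W\cap B_1$. Consequently $v=\chi_W\,(y_1y_2\,a+\ell)$, with $a\in\mC^d$ and $\ell$ affine.

To determine $a$ and $\ell$, we use twice the jump formula
\begin{equation}\label{eq:jump}
\nabla(\chi_Wq)=\chi_W\nabla q+\sum_{i=1,2}q\,\nu_i\,\mH^{d-1}\lfloor\Gamma_i
\end{equation}
for scalar polynomials $q$, where $\mH^{d-1}\lfloor\Gamma_i$ is surface measure on $\Gamma_i$. First, $\nabla v\in L^2(B_1)$ has no surface part, so $y_1y_2\,a+\ell$ vanishes on both faces. The affine field $\ell$ therefore vanishes on two distinct hyperplanes, and $\ell=0$.

Second, \eqref{eq:limit} now reads $\nabla\cdot(\chi_WX)=\chi_WP$ with $X=\calA:\nabla(y_1y_2\,a)-G$. Again there is no surface part, so $X\nu_i=0$ on $\Gamma_i\cap B_1$. For $i=1$ this says that
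\[
y_2\,\bigl(\calA:(a\otimes\nu_1)\bigr)\nu_1=G\nu_1\quad\text{on $\Gamma_1\cap B_1$.}
\]
As $y_2$ is not constant on $\Gamma_1\cap B_1$, both $G\nu_1$ and $(\calA:(a\otimes\nu_1))\nu_1$ are zero. Multiplying the latter by $\overline a$ and using \eqref{eq:LH}, we find $a=0$. Hence $v=0$ and $X=-G$, which gives $G\nu_2=0$ and $P=0$.
\end{proof}

\subsection{The blowup}

We next transfer this conclusion to variable coefficients and curved boundaries.

\begin{proposition}\label{prop:blowup}
Let $u\in H^1_{\rm loc}(\mR^d)$ satisfy \eqref{eq:main} for some $f,F\in L^2_{\rm loc}(\mR^d)$. Suppose that there are a number $k$, an affine vector field $P$ and a constant matrix $G$ such that, as $r\to0$,
\begin{equation}\label{eq:data}
f_r:=r^{2-k}f(r\,\cdot)\to\chi_WP\quad\text{and}\quad F_r:=r^{1-k}F(r\,\cdot)\to\chi_WG\quad\text{in $L^2(B_2)$.}
\end{equation}
Then $P=0$ and $G\nu_1=G\nu_2=0$.
\end{proposition}

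\begin{proof}
Put $u_r=r^{-k}u(r\,\cdot)$ and $N(r)=1+\norm{u_r}_{L^2(B_1)}$. There is a sequence $r_j\to0$ with
\[
N(2r_j)\le2N(r_j).
\]
Otherwise $N(r)<\frac12N(2r)$ for all small $r$, and iterating this would contradict $N\ge1$. Let $t_j=1/N(r_j)\in(0,1]$ and $v_j=t_ju_{r_j}$. Then
\begin{equation}\label{eq:normalization}
t_j+\norm{v_j}_{L^2(B_1)}=1,\qquad
\norm{v_j}_{L^2(B_2)}=2^{k+d/2}\,t_j\norm{u_{2r_j}}_{L^2(B_1)}\le2^{k+1+d/2},
\end{equation}
and \eqref{eq:main} becomes
\begin{equation}\label{eq:rescaled}
\mL^{\tilde\calC(r_j\cdot)}v_j=t_jf_{r_j}-r_j^2\kappa^2\rho(r_j\,\cdot)\,v_j+\nabla\cdot(t_jF_{r_j})\quad\text{in $B_2$.}
\end{equation}
The coefficients $\tilde\calC(r_j\,\cdot)$ converge uniformly on $B_2$ to the elliptic tensor $\calA=\tilde\calC(0)$. By \eqref{eq:data}, \eqref{eq:normalization} and Caccioppoli's inequality (Lemma~\ref{lem:caccioppoli}), the sequence $v_j$ is bounded in $H^1(B_1)$. By Rellich's theorem we may assume that $v_j\to v$ weakly in $H^1(B_1)$ and strongly in $L^2(B_1)$, and that $t_j\to t$.

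We pass to the limit in \eqref{eq:rescaled}, in the identity $v_j=\chi_D(r_j\,\cdot)\,v_j$, and in \eqref{eq:normalization}. In view of \eqref{eq:data} and \eqref{eq:tangent}, this yields
\[
\mL^{\calA}v=\chi_W\,tP+\nabla\cdot(\chi_W\,tG)\ \text{ in $B_1$},\qquad v=\chi_Wv,\qquad t+\norm{v}_{L^2(B_1)}=1.
\]
Lemma~\ref{lem:wedge} gives $v=0$, $tP=0$ and $tG\nu_1=tG\nu_2=0$. But $v=0$ forces $t=1$, and the claim follows.
\end{proof}

It remains to compute the limits in \eqref{eq:data}.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Suppose that $\ui$ is not scattered, so that \eqref{eq:main} holds with the data \eqref{eq:fF}. By assumption $\ui=H+O(\abs{x}^{m+1})$, where $H\not\equiv0$ is a homogeneous polynomial of degree $m\in\{0,1\}$. Take $k=m+2$. By \eqref{eq:hyp1} and \eqref{eq:tangent},
\[
f_r=-h(r\,\cdot)\,r^{-m}\ui(r\,\cdot)\to-\chi_W\,h_0H\ \text{ in $L^2(B_2)$},\qquad
\norm{F_r}_{L^\infty(B_2)}=r^{-m-1}o(r^2)\to0.
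\]
Proposition~\ref{prop:blowup}, with $P=-h_0H$ and $G=0$, gives $h_0H=0$. This is a contradiction.
\end{proof}

\begin{remark}[incident waves vanishing to higher order]\label{rem:higher}
Lemma~\ref{lem:wedge} fails for quadratic $P$, even if $P$ is harmonic or solves the Lam\'e system. Let $d=2$, let $\calC_0$ be isotropic, and put
\[
W=\{x_1>\sqrt6\,\abs{x_2}\},\qquad p=(x_1^2-6x_2^2)^2e_1,\qquad P=\mL^{\calC_0}p\not\equiv0.
\]
Since $p$ and $\nabla p$ vanish on $\partial W$, we have $\mL^{\calC_0}(\chi_Wp)=\chi_WP$. A direct calculation gives
\[
\Delta P=24\bigl(34\mu-(\lambda+2\mu)\bigr)e_1,\qquad
\mL^{\calC_0}P=24\bigl(34\mu^2-(\lambda+2\mu)^2\bigr)e_1.
\]
For $\mu=1$ and $\lambda=32$ we obtain the harmonic field $P=(384(x_1^2-x_2^2),-1584x_1x_2)$. Thus the extension of \cite[Lemma~2.14]{KSS26} to $m\ge2$, expected in \cite[Remark~2.15]{KSS26}, does not hold for all Lam\'e parameters. For $\lambda+2\mu=\sqrt{34}\,\mu$ we obtain $\mL^{\calC_0}P=0$, which is the equation satisfied by the leading Taylor term of an incident wave. These examples concern the limit problem only. They do not decide whether such waves are scattered.
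\end{remark}

\section{Proof of the main theorem for a nonvanishing Bernoulli condition}

The same proposition applies with a different exponent.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Suppose that $\ui$ is not scattered, so that \eqref{eq:main} holds with the data \eqref{eq:fF}. Take $k=1$. Since $f$ is bounded, $f_r=rf(r\,\cdot)\to0$ uniformly. By \eqref{eq:tangent} and the continuity of $\tilde\calC$ and $\nabla\ui$,
\[
F_r=F(r\,\cdot)\to-\chi_WG_0\quad\text{in $L^2(B_2)$,}
\]
with $G_0$ as in \eqref{eq:G0}. Proposition~\ref{prop:blowup}, with $P=0$ and $G=-G_0$, gives $G_0\nu_1=G_0\nu_2=0$, contrary to the hypothesis.
\end{proof}

\begin{remark*}
In \cite[Section~3]{KSS26} the limit equation is written with the isotropic tensor $\calC_0$. As \eqref{eq:rescaled} shows, the tensor that arises is $\tilde\calC(x_0)$, which in this case differs from $\calC_0$ and may be anisotropic. It is therefore useful that Lemma~\ref{lem:wedge} holds for every elliptic tensor.
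\end{remark*}

\appendix

\section{Preliminaries on elliptic systems}\label{appendix}

Both facts below are classical, and we include the arguments for completeness. Throughout, $\calA$ is a constant tensor satisfying \eqref{eq:LH}.

\begin{lemma}\label{lem:analytic}
Every distributional solution of $\mL^{\calA}w=0$ in an open set is real analytic.
\end{lemma}

\begin{proof}
By \eqref{eq:LH}, the symbol of $\mL^{\calA}$ is an invertible matrix for real $\xi\ne0$. Applying its adjugate, we see that each component of $w$ solves a homogeneous scalar elliptic equation with constant coefficients. Distributional solutions of such equations are real analytic \cite[Theorem~8.6.1]{Hor90}.
\end{proof}

\begin{lemma}[Caccioppoli's inequality]\label{lem:caccioppoli}
Let $\calB$ be a measurable tensor field on $B_2$ with $\abs{(\calB-\calA):X}\le\frac c2\abs{X}$ for all matrices $X$. If $w\in H^1(B_2)$ solves $\mL^{\calB}w=f+\nabla\cdot F$ in $B_2$, then
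\[
\norm{\nabla w}_{L^2(B_1)}\le C\bigl(\norm{w}_{L^2(B_2)}+\norm{f}_{L^2(B_2)}+\norm{F}_{L^2(B_2)}\bigr),
\]
where $C$ depends only on $\calA$, $c$ and $d$.
\end{lemma}

\begin{proof}
Norms are taken in $L^2(B_2)$, and $b(X,Y)=\int_{B_2}\overline Y:\calB:X\,\rmd x$ is a Hermitian form. Choose $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$, and put $\phi=\zeta w$ and $Z=w\otimes\nabla\zeta$. Plancherel's theorem, \eqref{eq:LH} and the bound on $\calB-\calA$ give $b(\nabla\phi,\nabla\phi)\ge\frac c2\norm{\nabla\phi}^2$. Since $\zeta\nabla w=\nabla\phi-Z$ and $\nabla(\zeta^2w)=\zeta(\nabla\phi+Z)$, testing the equation with $\zeta^2\overline w$ yields
\begin{align*}
b(\nabla\phi,\nabla\phi)-b(Z,Z)&=\operatorname{Re}b\bigl(\nabla w,\nabla(\zeta^2w)\bigr)\\
&\le\norm{f}\,\norm{w}+\norm{F}\bigl(\norm{\nabla\phi}+\norm{Z}\bigr).
\end{align*}
As $\norm{Z}\le C\norm{w}$, the claim follows from Young's inequality.
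\end{proof}

\end{document}
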